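# The Parallel Complexity of Convex Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convex layers of a finite point set are obtained by repeatedly deleting the points on the boundary of its convex hull. Whether this process is inherently sequential is a long-standing question. We prove that the layers of $n$ points in the plane can be computed in parallel time $O(n^{\varepsilon})$ with quasi-polynomially many processors, for every $\varepsilon>0$. They can also be computed in space $2^{O(\sqrt{\log n\log\log n})}$. Hence the planar problem is not P-complete unless all of P can be decided in space $n^{o(1)}$. In three dimensions we prove that the problem is P-complete.

Our algorithm compares peelings of the same points that start from different polygons. Differences between peelings travel from layer to layer, and in the plane two such signals cannot cross often without losing strength. As a result, a deep layer has a short approximate description. We guess this description and correct the error recursively.

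## 1 Introduction

An instance of the *convex layers problem* is a set $P$ of $n$ points whose coordinates are rationals of $n^{O(1)}$ bits. The first layer consists of the points of $P$ on the boundary of $\operatorname{conv}P$. We delete it and repeat to obtain the later layers. The decision version asks whether a given point lies in a given layer. Some authors delete only the vertices of the hull; the two definitions agree for points in general position.

Convex layers are used to rank multivariate data [2] and to answer half-plane range queries [6]. Chazelle [5] computes them in the plane in $O(n\log n)$ sequential time. A single hull is easy to compute in parallel, but there may be $\Omega(n)$ layers.

The parallel complexity of the problem is listed as open, under the name Successive Convex Hulls, by Greenlaw, Hoover and Ruzzo [13]. Dessmark, Lingas and Maheshwari [7] gave NC algorithms when the layer sizes or the number of orientations are bounded. They also showed that a combinatorial generalization, multilist layering, is P-complete. Cost-optimal parallel algorithms for restricted inputs were given by Fujiwara *et al.* [10] and by Castanho *et al.* [4]. We know of no earlier algorithm that achieves parallel time or space $n^{o(1)}$ on all planar inputs.

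Related peeling problems for line segments are P-complete, as shown by Atallah, Callahan and Goodrich [1] and by Hershberger [14]. The papers [4, 10] describe planar convex layers as P-complete too, and [10] announces a proof for a parameterized form of the problem. We have not been able to examine that argument. By Corollary 8 below, a P-completeness proof for planar point sets would put P inside $\mathrm{DSPACE}(n^{o(1)})$, and so would separate P from PSPACE.

Any attempt to simulate circuits by peeling has to contend with monotonicity. For a convex polygon $A$, define its *orbit* by
$$A_0=A,\qquad A_{t+1}=\operatorname{conv}(P\cap\operatorname{int}A_t).$$
The following is immediate by induction.

**Claim 1 (Monotonicity).** *If $A\subseteq B$, then $A_t\subseteq B_t$ for all $t$.*

In particular, an orbit that starts within $\Delta$ steps of another stays within $\Delta$ steps of it. We combine this with planar topology to compute the layers in parallel time and space $n^{o(1)}$. We also show that the problem is P-complete in $\mathbb R^3$. So, assuming $\mathrm P\not\subseteq\mathrm{DSPACE}(n^{o(1)})$, three is the least dimension in which it is P-complete. Our planar algorithm uses superpolynomially many processors, and we do not prove membership in NC.

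Section 2 outlines the algorithm. Section 3 develops its components and proves the theorems, and Section 4 lists open questions. Two of the proofs are given in Appendices A and B.

## 2 Algorithm: Overview

A *polygon* is compact and convex, and may be a segment, a point or empty. Interiors and boundaries are taken in the plane. Besides Claim 1, we use the facts
$$A_{t+1}\subseteq\operatorname{int}A_t,\qquad P\cap A_{t+1}=P\cap\operatorname{int}A_t,\qquad (A_s)_t=A_{s+t}.$$
If $P\subseteq\operatorname{int}A$, then layer $t$ of $P$ is $P\cap\partial A_t$.

To peel one part of the plane in isolation, we need boundary conditions. *Pins* for a polygon $C$ are sets $\partial C\supseteq F_1\supseteq F_2\supseteq\cdots$, each a finite union of points and closed segments. They define the *pinned orbit*
$$R_0=C,\qquad R_t=\operatorname{conv}\big((P\cap\operatorname{int}R_{t-1})\cup F_t\big),$$
which is a decreasing sequence of polygons. Empty pins give the ordinary orbit.

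We solve three problems by mutual recursion. Each has a point set $P$ as part of its input, and an integer parameter $\Delta\ge1$ called the *lag*.

1. **Advance($\Delta$).** Given $C$ and $F_1,\dots,F_\Delta$, compute $R_0,\dots,R_\Delta$.
2. **Follow($\Delta$).** Given an orbit $G_0,\dots,G_T$ and a polygon $W$ with $G_\Delta\subseteq W\subseteq G$, compute $W_0,\dots,W_T$.
3. **Select($\Delta$).** Given $T$, a polygon $D$ and a list of polygons, compute $D_0,\dots,D_T$. Call $C$ *good for $t$* if $D_{t+\Delta}\subseteq C\subseteq D_t$. The list is promised to contain a good polygon for every $t$ with $0\le t\le T-\Delta$.

The convex layers problem is an instance of Select($n$). Take $T=n$, let $D$ be a square containing $P$ in its interior, and let the list consist of $D$ alone.

A *round* is a batch of simultaneous calls. A proposed output of any of the three problems can be checked in NC by checking all its steps at once. We stop each call after its allotted time and keep its output only if it passes the check. A call whose promise is false therefore does no harm. This lets us *guess* an object by trying all its possible values in parallel.

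Fix an integer $K$ with $24\le K\le n$. In a problem of lag $\Delta$ we write $\sigma=\lceil\Delta/K\rceil$, and $\bar t$ denotes the least multiple of $\sigma$ that is at least $t$. Let $m\ge n$ bound the number of points, the number of vertices of each polygon, and the total size of the pins in the current instance. We will reduce Select($\Delta$) to polylogarithmically many rounds of Select with lag at most $12\Delta/K+3$, using $m^{O(K^4)}$ guesses.

## 3 Algorithm: Components

Section 3.1 treats Select, Sections 3.2 and 3.3 treat Advance, and Sections 3.4–3.6 treat Follow. Section 3.7 analyzes the recursion, and Section 3.8 turns to three dimensions.

### 3.1 Selecting

Add $D$, which is good for $0$, to the list. For $h=\Delta,2\Delta,4\Delta,\dots$ we establish the following invariant: whenever a member $C$ of the list is good for some $t\le T$, its orbit is known up to time $\min(h,T-t)$. One round of Advance($\Delta$) gives the case $h=\Delta$. Once $h\ge T$, we know $D_0,\dots,D_T$.

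To double $h$, let $C$ be good for $t$, where we may assume $t+h<T$. By the promise, some member $G$ of the list is good for $t+h-\Delta$. Monotonicity gives
$$G_{2\Delta}\subseteq D_{t+h+\Delta}\subseteq C_h\subseteq D_{t+h}\subseteq G .$$
The orbit of $G$ is known at least up to time $\min(h,T-t-h)$. So Follow($2\Delta$), applied to $G$ and $C_h$, extends the orbit of $C$ to time $\min(2h,T-t)$. We guess $t$ and $G$, and keep the longest verified orbit of each $C$.

**Summary of Selecting.** Select($\Delta$) reduces to one round of Advance($\Delta$) and $O(\log T)$ rounds of Follow($2\Delta$). The number of calls is polynomial in $T$ and the length of the list.

### 3.2 Pins

Approximate boundary conditions give an approximate orbit.

**Lemma 2.** *Let $R$ be a pinned orbit, and let $R'$ be the pinned orbit of a polygon $C'\subseteq R_0$ with pins $F'_t$. Suppose that $R_{t+\sigma}\cap\partial C'\subseteq F'_t\subseteq R_t$ for $1\le t\le T$. Then $R_{t+\sigma}\cap C'\subseteq R'_t\subseteq R_t$ for $0\le t\le T$.*

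*Proof.* Use induction on $t$. The case $t=0$ and the second inclusion are immediate. Let $v$ be a vertex of $R_{t+\sigma}\cap C'$. If $v\in\partial C'$, then $v\in F'_t$. Otherwise $v$ is a vertex of $R_{t+\sigma}$ that is not on $\partial R_0$. It therefore lies in $P\cap\operatorname{int}(R_{t-1+\sigma}\cap C')\subseteq P\cap\operatorname{int}R'_{t-1}$. In both cases $v\in R'_t$. ∎

Pins can also be simulated by ordinary points. Let $R$ be a pinned orbit of $C$, and suppose that $R_T$ has an interior point $o$, which we take as the origin. Let $Z_t$ consist of the isolated points and segment endpoints of $F_t,\dots,F_T$, so that $\operatorname{conv}Z_t=\operatorname{conv}F_t$. For a small $\eta>0$ put
$$N_t=\bigcup_{s=t}^{T}(1-s\eta)Z_s,\qquad P^*=(P\cap\operatorname{int}C)\cup N_1 .$$

**Lemma 3.** *If all coordinates have $b$ bits, there is an explicit $\eta=2^{-O(b)}/(T+1)$ for which the ordinary orbit $C^*$ of $C$ in $P^*$ satisfies*
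$$P^*\cap\operatorname{int}C^*_{t-1}=(P\cap\operatorname{int}R_{t-1})\cup N_t\qquad(1\le t\le T+1).$$

*Proof.* There is an explicit $\delta=2^{-O(b)}$ such that $o$ and every point of $P\cap\operatorname{int}R_t$ are at distance at least $\delta$ from $\partial R_t$, for all $t\le T$. Choose $\eta$ with $T\eta\operatorname{diam}C<\delta$.

The case $t=1$ is clear. Assume the formula for some $t\le T$. Then $C^*_t\subseteq R_t$, and every vertex of $R_t$ is at distance less than $\delta$ from $C^*_t$. Hence $o\in\operatorname{int}C^*_t$ and $P\cap\operatorname{int}C^*_t=P\cap\operatorname{int}R_t$.

We also have $C^*_t\subseteq(1-t\eta)C$, so no point of $(1-t\eta)Z_t$ is interior to $C^*_t$. Each point of $N_{t+1}$ lies strictly between $o$ and a point of $(1-t\eta)Z_t$, so it is interior. This proves the formula for $t+1$. ∎

### 3.3 Advancing

Let $R$ be the pinned orbit to be computed, continued after time $\Delta$ with empty pins. Replace $F_t$ by $\partial C\cap\operatorname{conv}F_t$. This leaves $R$ unchanged and ensures $F_t=R_t\cap\partial C$.

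Draw a vertical line through each point of $P$, and one more strictly on each side of $P\cup C$. The *trace* of such a line $\ell$ is the sequence of segments $R_\sigma\cap\ell,\dots,R_{K\sigma}\cap\ell$. The vertices of these polygons come from a known set of $O(m)$ points, so a trace has $m^{O(K)}$ possible values.

Build a balanced binary tree whose leaves are the closed slabs between consecutive lines. Each node is the union of the slabs below it. For a node $\Sigma$, let $R^\Sigma$ be the pinned orbit of $C\cap\Sigma$ with pins $(F_t\cap\Sigma)\cup(R_{\bar t}\cap\partial\Sigma)$. It is determined by the input and two traces. At the root it equals $R$. Lemma 2 gives
$$R_{t+\sigma}\cap\Sigma\subseteq R^\Sigma_t\subseteq R_t\cap\Sigma\qquad(0\le t\le\Delta).\tag{1}$$

We work up the tree, keeping a table entry for each node and each guess of its two traces. It suffices to fill in the entries for the true traces. If $\Sigma$ is a leaf, or if $C\cap\Sigma$ has no interior, then $R^\Sigma_t$ is the hull of its pins for $t\ge1$.

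Otherwise guess the trace of the line between the children $\Sigma',\Sigma''$, and put $Q_t=\operatorname{conv}(R^{\Sigma'}_t\cup R^{\Sigma''}_t)$. Then (1) also holds with $Q_t$ in place of $R^\Sigma_t$. Hence
$$R^\Sigma_{t+2\sigma}\subseteq Q_{t+\sigma}\subseteq R^\Sigma_t\qquad(0\le t\le\Delta-2\sigma).\tag{2}$$

Guess the last time $T\le\Delta$ at which $R^\Sigma_T$ has an interior, and the centroid $o$ of three of its vertices. Apply Lemma 3 to $R^\Sigma$. Form the list consisting of $C\cap\Sigma$ and the polygons
$$\operatorname{conv}\big((P\cap\operatorname{int}Q_{t-1+\sigma})\cup N_t\big),\qquad 1\le t\le T-2\sigma .$$
By (2) and Lemma 3, this list satisfies the promise of Select($2\sigma$) for the orbit of $C\cap\Sigma$ in $P^*$. That orbit determines $R^\Sigma$ up to time $T+1$. Each later polygon is the hull of its pins.

**Summary of Advancing.** Advance($\Delta$) reduces to $O(\log m)$ rounds of $m^{O(K)}$ calls to Select($2\sigma$).

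### 3.4 A Maximum Principle

Call a triple of polygons $(A,B,D)$ *admissible* if $A_\Delta\cup B_\Delta\subseteq D$ and one of the following holds.

* **(a)** $A=B$, and $D$ is the intersection of $A$ with a closed half-plane.
* **(b)** $D=A\cap B$, and no four points in cyclic order on $\partial D$ lie alternately in $\operatorname{int}A$ and $\operatorname{int}B$.

Our aim is to compute the orbit of $D$ from those of $A$ and $B$. For a polygon $U$ and $z\in U$, let $u_U(z)=\max\{s:z\in U_s\}$. On $D$ define
$$X=u_A-u_D,\qquad Y=u_B-u_D .$$
By monotonicity, both functions take values in $[0,\Delta]$.

Fix $\tau>3\Delta$ such that $D_\tau$ has an interior point $o$. Angles and radial directions refer to $o$. For an integer $s<\tau$ and $0\le\mu\le1$, put $D_{s+\mu}=(1-\mu)D_s+\mu D_{s+1}$. These convex sets vary continuously, and each lies in the interior of all earlier ones. So every point of $D\setminus\operatorname{int}D_\tau$ lies on $\partial D_\lambda$ for exactly one $\lambda$, its *height*. A path is *descending* if the height never increases along it.

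The next lemma is a discrete analogue of the classical parabolic maximum principle. For the connection between peeling and curvature flow, see Calder and Smart [3].

**Lemma 4.** *Let $U,V\in\{A,B,D\}$, and let $z\in D$ satisfy $u_U(z),u_V(z)<\tau$. There is a path in $D$ from $z$ to $\partial D$, meeting $\partial D$ only at its end, on which*
$$u_U-u_V\ge u_U(z)-u_V(z)\qquad\text{and}\qquad u_V\le u_V(z).$$
*If $U$ or $V$ is $D$, the path can be chosen descending.*

*Proof.* Let $i=u_U(z)$ and $j=u_V(z)$. We start in $U_i\setminus V_{j+1}$ and repeatedly decrease $i$ and $j$ together. Both inequalities hold throughout these sets. We stop as soon as we reach $\partial D$.

First walk inside $U_i\setminus V_{j+1}$ to a vertex $q$ of $U_i$, as follows.

* If $V\ne D$, move radially outward to an edge of $U_i$. The convex set $V_{j+1}$ cannot meet this edge on both sides of our position, so we can follow the edge to an endpoint. This walk is descending if $U=D$.
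* If $V=D$, let $\lambda<j+1$ be the current height, and take a supporting line of $D_\lambda$ at the current point. Some vertex $q$ of $U_i$ lies on or beyond this line. The segment to $q$ avoids $\operatorname{int}D_\lambda\supseteq D_{j+1}$. It is descending because all the sets $D_{\lambda'}$ are convex.

If we have not stopped, then $q\in\operatorname{int}D$. Thus $i\ge1$ and $q\in P\cap\operatorname{int}U_{i-1}$. Since $q\in P\setminus V_{j+1}$, we have $q\notin\operatorname{int}V_j$, and in particular $j\ge1$. A short radial step outward now leads into $U_{i-1}\setminus V_j$. ∎

Put $t=\tau-3\Delta$. Call a closed arc of $\partial D_t$ *rough* if, for each of $X$ and $Y$, the maximum and minimum on the arc differ by at least $2\sigma$. The following bound is the central use of planarity. Appendix A derives it by applying Lemma 4 to $X$, $Y$ and $X-Y$.

**Lemma 5.** *Any family of pairwise disjoint rough arcs has fewer than $K^2(32K+28)$ members.*

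### 3.5 Guessing a Layer

We now construct a polygon $C$ between $D_\tau$ and $D_t$, together with pins, all of which have a short description.

Walk around $\partial D_t$ edge by edge, closing a block of edges as soon as it becomes rough. Lemma 5, applied to alternate blocks, shows that there are $O(K^3)$ blocks. Split off the last edge of each rough block. This divides $\partial D_t$ into $O(K^3)$ pieces, each a single edge or an arc that is not rough. Each piece contributes some half-planes, and we declare some of their boundary lines *special*.

* A single edge contributes its own half-plane, and its line is special.
* On any other piece $\gamma$, one of $u_A,u_B$ varies by less than $2\sigma$. Say it is $u_A$, with minimum $a\le t+\Delta$. Then $\gamma\subseteq A_a$, and $\gamma$ is disjoint from $E=A_{a+2\sigma}$. Also $E\supseteq D_\tau$, since $a+2\sigma\le\tau$. The piece contributes the half-planes of all edges of $E$ that meet the closed sector spanned by $\gamma$ at $o$. At most four of these edges meet the bounding rays of the sector, and their lines are special.

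Let $C$ be the intersection of all these half-planes. Each contains $D_\tau$, and within each sector the half-planes of that sector cut out a subset of $D_t$. Hence $D_\tau\subseteq C\subseteq D_t$.

A point of $\partial C$ on no special line lies on the line of a nonspecial edge of some $E$. It also lies in the half-planes of both neighboring edges. So it lies on that edge, inside the corresponding open sector.

**Lemma 6.** *For every integer $s\ge0$, each component of $\partial C\cap D_s$ that meets $D_{s+2\sigma}$ also meets a special line.*

*Proof.* Suppose that a component contains a point $z\in D_{s+2\sigma}$ and avoids the special lines. Extend it slightly to an arc $J$ that still avoids them and whose endpoints are outside $D_s$. Then $J$ lies in the open sector of one piece $\gamma$, on the boundary of its polygon $E$, say $E=A_{a+2\sigma}$. From $C\subseteq D_t$ we get $s>t$. From $u_D(z)\le u_A(z)=a+2\sigma$ we get $s\le a$, so $o\in D_s$.

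Consider the region bounded by $J$, the two radial segments from its endpoints out to $\gamma$, and the part of $\gamma$ between them. On the last three sides we have $u_A\ge a$ and $u_D<s$, so $X>a-s$ there.

A point $z'$ radially just beyond $z$ lies inside this region. It satisfies $u_A(z')\le a+2\sigma-1$ and $u_D(z')\ge s+2\sigma-1$. Lemma 4, with $U=D$ and $V=A$, gives a path from $z'$ to $\partial D$ that avoids $E$ and has $X\le a-s$ throughout. Such a path cannot leave the region, a contradiction. ∎

For $1\le s\le3\Delta$, let $F_s$ be the union of the components of $\partial C\cap D_{t+\bar s}$ that meet $D_{t+\bar s+2\sigma}$. These sets decrease with $s$, and
$$D_{t+s+3\sigma}\cap\partial C\subseteq F_s\subseteq D_{t+s}.$$
Apply Lemma 2 to the orbit of $D_t$, with $3\sigma$ in place of $\sigma$. Since $D_\tau\subseteq C$, the pinned orbit $R$ of $C$ with these pins satisfies
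$$D_{\tau+3\sigma}\subseteq R_{3\Delta}\subseteq D_\tau .\tag{3}$$

It remains to count descriptions. Each piece contributes either a half-plane bounded by a line through two points of $P$, or the half-planes of a cyclic interval of edges of some $A_s$ or $B_s$ with $1\le s\le\tau$. This gives $m^{O(K^3)}$ choices for $C$.

A special line meets $\partial C$ in a convex set, so it meets at most one component of any $\partial C\cap D_s$. By Lemma 6, each $F_s$ consists of $O(K^3)$ arcs. Their endpoints are intersections of lines spanned by $P$, and at most $3K$ of the sets $F_s$ are distinct. This gives $m^{O(K^4)}$ choices for the pins.

Suppose that the orbits of $A$ and $B$ are known up to time $T$. We call Advance($3\Delta$) on every description and put the resulting polygons $R_{3\Delta}$ in a list. We add $D_0,\dots,D_{3\Delta}$, obtained by one more call. We also add the hull of every set of at most two points of $P$, which covers the times $\tau$ at which $D_\tau$ has no interior. All other times $\tau\le T$ are covered by (3).

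**Summary of Guessing.** For an admissible triple, the orbit of $D$ up to time $T$ can be computed from those of $A$ and $B$ by one round of $m^{O(K^4)}$ calls to Advance($3\Delta$), followed by one call to Select($3\sigma$) with a list of length $m^{O(K^4)}$.

### 3.6 Following

Let $G_\Delta\subseteq W\subseteq G$. If $W$ has no interior, then $W_1$ is empty. Otherwise let $H_1,\dots,H_r$ be the half-planes of its edges, in cyclic order. Build a balanced binary tree on $1,\dots,r$. For a node $I$, put $G^I=G\cap\bigcap_{i\in I}H_i$. At the root this is $W$. All these polygons lie between $G_\Delta$ and $G$, which gives the containment required for admissibility.

For a leaf $I$, the triple $(G,G,G^I)$ has type (a).

For siblings $I,J$, the triple $(G^I,G^J,G^{I\cup J})$ has type (b). Indeed, a boundary point of $G^{I\cup J}$ that is interior to $G^I$ lies on $\partial H_j$ for some $j\in J$, and symmetrically. Boundary points of a convex polygon occur in the cyclic order of their outer normals. Since $I$ and $J$ are disjoint intervals, the two kinds of points cannot alternate.

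We can therefore work up the tree using Section 3.5.

**Summary of Following.** Follow($\Delta$) reduces to $O(\log m)$ rounds of $m^{O(K^4)}$ calls to Advance($3\Delta$) and Select($3\sigma$).

### 3.7 Putting It Together

Combining the summaries, Select($\Delta$) reduces to $O(\log T\log^2m)$ rounds of $m^{O(K^4)}$ calls to Select. Each new lag is at most
$$\max\big(3\lceil2\Delta/K\rceil,\ 2\lceil6\Delta/K\rceil\big)\le 12\Delta/K+3 .$$
Starting from lag $n$, after $j$ levels the lag is at most $n(12/K)^j+6$. So it is at most $7$ after $L=O(\log n/\log K)$ levels.

At that point we apply Section 3.1 once more. Advance with constant lag is a constant number of hull computations. Follow with constant lag is in NC, as Appendix B shows.

Every horizon $T$ is at most $6n$. Each level multiplies $m$ by at most $n^{O(1)}$, so $m\le n^{O(L)}$ and $\log m=O(\log^2n)$ throughout.

Within a level, new points arise from a bounded number of successive line intersections and one use of Lemma 3. The loops do not compound these operations: each constructs its new points directly from its own input. Thus each level multiplies the bit length by a constant and adds $O(\log n)$, and bit lengths remain $n^{O(1)}$.

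The number of processors is $m^{O(K^4L)}=2^{O(K^4\log^3n)}$. Each level multiplies the number of rounds by $(\log n)^{O(1)}$. Between rounds we do arithmetic, compute hulls, enumerate guesses and collect verified outputs, all in time $(K\log n)^{O(1)}$. This proves the main theorem.

**Theorem 7.** *For every integer $K$ with $24\le K\le n$, a deterministic PRAM can compute the convex layers of $n$ points in the plane in time $K^{O(1)}(\log n)^{O(\log n/\log K)}$ with $2^{O(K^4\log^3n)}$ processors.*

**Corollary 8.** *For every $\varepsilon>0$, planar convex layers can be computed in parallel time $O(n^\varepsilon)$ with $2^{(\log n)^{O(1)}}$ processors. They can also be computed in deterministic space $2^{O(\sqrt{\log n\log\log n})}$. If the decision version is P-complete under NC reductions, then $\mathrm P\subseteq\mathrm{DSPACE}\big(2^{O(\sqrt{\log n\log\log n})}\big)$.*

*Proof.* For the first statement take $K=\lceil(\log n)^{c/\varepsilon}\rceil$ with $c$ a large constant. For the second take $K=\lceil2^{\sqrt{\log n\log\log n}}\rceil$. A PRAM with time $t$, $p$ processors and words of $O(\log p)$ bits can be simulated in space $(t+\log p)^{O(1)}$ [9]. The last statement follows because NC reductions use polylogarithmic space and have polynomial output length. ∎

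### 3.8 Three-Dimensional Version

We reduce from the monotone circuit value problem, which is P-complete [11]. The circuit has nodes $1,\dots,N$ with values $x_k\in\{0,1\}$. A node $k$ is an input or a gate. A gate has distinct predecessors $i,j<k$ and a threshold $\theta_k\in\{1,2\}$, and $x_k=1$ exactly when $x_i+x_j\ge\theta_k$. We encode $x_k$ as a delay of zero or one peeling step.

For a *site* $c\in\mathbb R^2$ and a *level* $g>0$, write $[c,g]=(c,1)/g\in\mathbb R^3$. A *column* is a set of points with the same site. Its *head* is its remaining point of least level. We also place the vertices of $3N+4$ tiny, strictly nested tetrahedra around the origin. The origin is then interior to the hull for the first $3N+4$ steps, and during these steps the following facts hold.

1. Every point of a column other than its head is interior.
2. Suppose $c=\sum\lambda_ic_i$ is a convex combination of the sites of remaining points $[c_i,g_i]$, and $g>\sum\lambda_ig_i$. Then $[c,g]=\sum(\lambda_ig_i/g)[c_i,g_i]$ is interior.
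3. A head $[c,g]$ is a vertex if some affine function $\ell$ has $\ell(c)=g$ and $\ell(c')<g'$ for every other head $[c',g']$.

For the third fact, extend $(c,1)\mapsto\ell(c)$ to a linear functional. It equals $1$ at $[c,g]$ and is smaller at all other column points. The functions $\ell$ used below have coefficients of magnitude $N^{O(1)}$. So the functional is also below $1$ on the tetrahedra, if their size is a small enough inverse polynomial.

**Sites.** Node $k$ has a column at $c_k=(k,k^2)$. A gate $k$ also has a *helper* column at $c'_k=c_k+\epsilon(2c_k-c_i-c_j)$, where $\epsilon=1/(4N^2)$. Thus
$$c_k=(1-2\lambda)c'_k+\lambda c_i+\lambda c_j,\qquad\lambda=\epsilon/(1+2\epsilon).$$
The function $(x,y)\mapsto y-2kx+k^2$ is at most $-\epsilon$ at $c'_k$, zero at $c_k$, and at least $1/2$ at all other sites. Apply the third fact to a large negative multiple of this function plus a constant. It shows that the head of a helper is always a vertex, and that the head of column $k$ is a vertex whenever no point remains at $c'_k$.

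**Levels.** The points of each column are indexed by consecutive integers:

* an input column $k$ has indices $1-x_k,\dots,3N+3$;
* a gate column $k$ has indices $3k+2,\dots,3N+3$;
* its helper has indices $1,\dots,3k+2$.

Index $s$ normally has level $M(s+1)$, where $M$ is a large polynomial in $N$. For each gate $k$, put $b_k=M(3k+1)$ and make two exceptions. In its helper and in columns $i$ and $j$, indices $3k+1$ and $3k+2$ get levels $b_k+1$ and $b_k+2$. The first point $q_k$ of column $k$ gets level $b_k+2-\lambda(\theta_k-\frac12)$.

**Correctness.** We show by induction on the steps that index $s$ is deleted at step $s$ in a helper, and at step $s+x_k$ in column $k$. Only the points $q_k$ need an argument.

Up to step $3k+1$, the heads at $c'_k,c_i,c_j$ have levels at most $b_k+1$, so $q_k$ is interior. At step $3k+2$ their levels are $b_k+2$, $b_k+2-x_i$ and $b_k+2-x_j$. The affine function $\ell$ interpolating these three levels has
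$$\ell(c_k)=b_k+2-\lambda(x_i+x_j).$$

If $x_k=1$, this is less than the level of $q_k$, so $q_k$ is interior. It is deleted at step $3k+3$, when the helper is gone.

If $x_k=0$, then $\ell(c_k)$ exceeds the level of $q_k$. Subtract a constant from $\ell$ to make them equal. The result is strictly below the three interpolated heads. The triangle $c'_kc_ic_j$ contains the lattice triangle $c_kc_ic_j$, so its area is at least $1/2$. Hence at every site $|\ell-b_k|$ is bounded by a polynomial in $N$ independent of $M$. All heads other than these three and $q_k$ have level at least $b_k+M$. So $q_k$ is a vertex if $M$ is large enough.

The last point of column $N$ therefore lies in layer $3N+3+x_N$. All coordinates are rationals of $O(\log N)$ bits and can be computed in logarithmic space. Membership in P is clear.

**Theorem 9.** *The decision version of the convex layers problem in $\mathbb R^3$ is P-complete under logspace reductions.*

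## 4 Conclusion and Future Work

Convex layers are P-complete in three dimensions. In the plane they are not P-complete unless P has subpolynomial-space algorithms. The main question left is whether the planar problem is in NC. It would already be interesting to reach polylogarithmic space, or time $n^\varepsilon$ with polynomially many processors.

## Appendix A: Rough Arcs

We prove Lemma 5. Put $k=2K+1$ and $r=4k+3$, and suppose there are $4rK^2=K^2(32K+28)$ pairwise disjoint rough arcs.

For each rough arc there are $x,y\in\{0,\sigma,\dots,(K-1)\sigma\}$ such that the arc contains points of all four kinds
$$X\ge x+\sigma,\qquad X\le x,\qquad Y\ge y+\sigma,\qquad Y\le y .$$
Some pair $(x,y)$ serves $4r$ arcs. So we can choose $4r$ distinct points around $\partial D_t$ whose kinds repeat in the displayed order. From each point, Lemma 4 gives a descending path to $\partial D$ on which its inequality holds. The lemma applies throughout the annulus $D\setminus\operatorname{int}D_t$, since there $u_A,u_B\le t+\Delta<\tau$.

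Angle and height identify the universal cover of this annulus with the strip $\mathbb R\times[0,t]$. We call height $t$ the top and height $0$ the bottom. A descending path meets each height in its range in an interval. Every other point at such a height is *left* or *right* of the path. Both sides are relatively open, so a connected set in that range of heights that avoids the path lies on one side.

Lift the $4r$ paths to paths $\xi_i^+,\xi_i^-,\eta_i^+,\eta_i^-$ for $i\in\mathbb Z$, which start in this order along the top. A path with $X\ge x+\sigma$ cannot meet one with $X\le x$. So each $\xi$-path lies entirely left of the next. The same holds for the $\eta$-paths.

**Type (a).** The ends of the $\xi^+$-paths and $\xi^-$-paths alternate around $\partial D$. But the points of $\partial D$ with $X\ge x+\sigma$ form a single segment, the intersection of $A_{x+\sigma}$ with the boundary of the half-plane. This is a contradiction.

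**Type (b): finding a grid.** The $\xi^+$-paths end in $\operatorname{int}A$ and the $\eta^+$-paths end in $\operatorname{int}B$. No point of $\partial D$ is in both sets. By admissibility we can shift the indices so that no $\eta^+$-path ends between the ends of $\xi_1^+$ and $\xi_r^+$.

If $\eta^+_{2k+1}$ ends to the right of these, take the paths $\xi^-_{3k+2},\dots,\xi^-_{4k+2}$ and $\eta^+_{2k+1},\dots,\eta^+_{3k+1}$. Otherwise take $\xi^-_1,\dots,\xi^-_{k+1}$ and $\eta^+_{k+1},\dots,\eta^+_{2k+1}$, and reflect the strip. In both cases we obtain paths $\alpha_0,\dots,\alpha_k$ and $\beta_0,\dots,\beta_k$, each family ordered from left to right, with these properties.

* We have $X\le x$ on every $\alpha_i$, and $Y\ge y+\sigma$ on every $\beta_j$.
* Every $\alpha_i$ starts to the right of every $\beta_j$ and ends to its left.
* The region $S_i$ strictly between $\alpha_{i-1}$ and $\alpha_i$ contains a top point with $X\ge x+\sigma$.
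* The region $S'_j$ strictly between $\beta_{j-1}$ and $\beta_j$ contains a top point with $Y\le y$.

Define
$$M(i,j)=\max\{X(z):z\in S_i,\ z\text{ not left of }\beta_j\}\qquad(1\le i\le k,\ 0\le j\le k),$$
$$\mu(i,j)=\min\{Y(z):z\in S'_j,\ z\text{ not right of }\alpha_i\}\qquad(0\le i\le k,\ 1\le j\le k).$$
The top points show that $M(i,j)\ge x+\sigma$ and $\mu(i,j)\le y$. The function $M$ is nonincreasing in $j$, and $\mu$ is nonincreasing in $i$.

**Every crossing has a cost.** We claim that for all $1\le i,j\le k$,
$$M(i,j)\le M(i,j-1)-\sigma\qquad\text{or}\qquad\mu(i,j)\le\mu(i-1,j)-\sigma.\tag{4}$$

From a point attaining $M(i,j)$, take a descending path $\gamma$ on which $X\ge M(i,j)$. It cannot meet an $\alpha$-path, so it stays in $S_i$. From a point attaining $\mu(i-1,j)$, take a descending path $\gamma'$ on which $Y\le\mu(i-1,j)$. It stays in $S'_j$. Thus $\gamma$ ends to the left of $\gamma'$.

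Suppose these paths are disjoint. If $\gamma$ starts no higher than $\gamma'$, then all of $\gamma$ is left of $\gamma'$, and hence left of $\beta_j$. This contradicts the choice of its starting point. Otherwise all of $\gamma'$ is right of $\gamma$, and hence right of $\alpha_{i-1}$, again a contradiction. So the paths meet at a point of $S_i\cap S'_j$, where
$$X-Y\ge M(i,j)-\mu(i-1,j).\tag{5}$$

Since $X-Y=u_A-u_B$, Lemma 4 gives a path from this point to $\partial D$ on which (5) holds. Lift it until it first reaches the boundary of the annulus. The open set $S_i\cap S'_j$ meets neither the top nor the bottom, so the path leaves it. Let $w$ be the first exit point. It lies on one of $\alpha_{i-1},\alpha_i,\beta_{j-1},\beta_j$, and it is neither right of $\alpha_i$ nor left of $\beta_{j-1}$.

* If $w$ is on an $\alpha$-path, then $X(w)\le M(i,j)-\sigma$, and (5) gives $Y(w)\le\mu(i-1,j)-\sigma$. So $w$ is on no $\beta$-path and lies in $S'_j$. Hence $\mu(i,j)\le Y(w)$, which gives the second alternative of (4).
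* If $w$ is on a $\beta$-path, then $Y(w)\ge\mu(i-1,j)+\sigma$, and (5) gives $X(w)\ge M(i,j)+\sigma$. So $w$ is on no $\alpha$-path and lies in $S_i$. Hence $M(i,j-1)\ge X(w)$, which gives the first alternative.

This proves (4). Both $M$ and $\mu$ take values in $[0,\Delta]$, and $\Delta\le K\sigma$. So the first alternative holds at most $K$ times for each $i$, and the second at most $K$ times for each $j$. Therefore $k^2\le2kK$, contradicting $k=2K+1$. ∎

## Appendix B: Following at Constant Lag

We show that Follow($\Delta$) is in NC for constant $\Delta$. The argument adapts the interval technique for layered monotone planar circuits due to Goldschlager [12] and to Dymond and Cook [8].

Put $W^i=W\cap G_i$. Then $W^\Delta=G_\Delta$, $W^0=W$, and $(W^i)_1\subseteq W^{i+1}\subseteq W^i$. A known orbit can be extended by a constant number of steps directly. So it suffices to compute the orbit of a polygon $U$ from that of a polygon $E$ with $U_1\subseteq E\subseteq U$.

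For $t\ge1$, let $L_t=P\cap\partial E_t$ and $Q_t=L_t\setminus U_{t+1}$. Since $E_{t+1}\subseteq U_{t+1}\subseteq E_t$, the set $Q_t$ determines $U_{t+1}$. We compute $Q_1$ directly. Once $E_t$ has no interior, only a constant number of nonempty steps remain, and we compute those directly too. At all earlier times $L_t$ is cyclically ordered. An *interval* will mean a cyclic interval of $L_t$, possibly all of it.

For $Q\subseteq L_t$, let $f(Q)$ be the set of points of $L_{t+1}$ that lie on a supporting line of $E_{t+1}$ with no point of $L_t\setminus Q$ strictly beyond it. Then $Q_{t+1}=f(Q_t)$. The points of $L_t$ strictly beyond a supporting line form a nonempty interval. Hence $f(Q)$ is the union of the sets $f(I)$ over the maximal intervals $I$ of $Q$.

Moreover, each $f(I)$ is an interval or empty. To see this, assign to $q\in L_t$ the open arc of directions in which $q$ lies strictly beyond $E_{t+1}$. Consecutive points of $L_t$ share an edge of $E_t$, so their arcs overlap. The union of the arcs of $L_t\setminus I$ is therefore connected, and so is its complement. The supporting lines with directions in this complement touch a connected part of $\partial E_{t+1}$.

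Now consider assertions "$I\subseteq Q_t$", where $I$ is an interval. Take the maximal intervals of $Q_1$ as axioms, and use two sound rules:

1. From $I\subseteq Q_t$, infer $f(I)\subseteq Q_{t+1}$.
2. From $I\subseteq Q_t$ and $J\subseteq Q_t$, infer $I\cup J\subseteq Q_t$, provided $I\cup J$ is an interval.

Each maximal interval of $Q_{t+1}$ is a union of nonempty sets $f(I)$, which can be joined one at a time. Each maximal interval $I$ of $Q_t$ is used in at most one such union. So every maximal interval of every $Q_t$ has a derivation *tree* of size $O(\sum_t|L_t|)=O(m)$.

An assertion has $O(\log m)$ bits, and the rules can be tabulated in NC. Ruzzo [15] proved that a language accepted by an alternating logspace machine with accepting trees of polynomial size is in $\mathrm{NC}^2$. Thus all assertions with derivation trees of size $O(m)$ can be found in NC, and they determine every $Q_t$. ∎
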